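\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof:\,}\,}{\mbox{\,$\blacksquare$}\par\medskip}
\newcommand{\Ex}{\mathbb{E}}

\title{Capacity of the Binary Energy Harvesting Channel \\ from the Chain Rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit the noiseless binary channel whose transmitter harvests energy into a battery of unit size. Tutuncuoglu, Ozel, Yener and Ulukus expressed its capacity as the maximum of $I(U;T)/\Ex[T]$, where $T$ is the time between consecutive 1s. Their proof passes to an equivalent timing channel and obtains achievability from coding theorems for channels with side information and for queues. We give a self-contained proof in which one chain rule identity yields both the converse and achievability. The transmitter either splits the messages greedily according to their posterior probabilities, or tells the receiver whether a likely message is the true one. No coding theorem, random codebook or typical set is used, and the equivalence of the two channels follows as a consequence. We also show that the maximum is attained, and carry the proof over to the ternary channel.
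\end{abstract}

\section{Introduction}

We study a transmitter that collects energy at random times, stores at most one unit of it, and spends that unit whenever it sends a 1. The receiver sees the transmitted symbols without noise, but does not see the battery. Reference \cite{toyu13} described this system through the times between 1s, and found a single-letter expression for its capacity. The journal version \cite{toyu17} uses the same proof. More recently, \cite{ssp25} computed the capacity to any desired precision by a sequence of convex programs. Our subject is the proof of the single-letter expression.

The proof in \cite{toyu13,toyu17} has three components. The first is a lemma, justified there informally, which equates the capacity for a fixed number of channel uses with the capacity for a fixed number of 1s. The second is a converse by the chain rule and Fano's inequality. The third is achievability, which is delegated to the coding theorems in \cite{shannon58,av96,egk11}. These rest on random coding, and here they must be applied with infinite alphabets and random symbol durations. We show that the identity behind the converse is enough for the whole theorem. By this identity, both the information delivered and the time spent are sums over the receiver's possible histories. Comparing the two sums term by term gives the converse. A greedy transmitter nearly reverses the comparison, except at histories that cost a bounded total time.

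Our scheme draws on known ideas from coding with feedback, which is free here because the channel is noiseless. That feedback can replace random coding was shown in \cite{ahlswede71}. Splitting the messages by posterior probability is the idea of \cite{horstein63} and of posterior matching \cite{sf11}; in \cite{spk17}, such matching is only required to raise the true message above a constant threshold. Tracking the posterior entropy and confirming a likely message both appear in \cite{burnashev76}. The closest analysis is that of \cite{njw15}, which bounds the mean length of a feedback code through its progress per channel use. It applies a submartingale level-crossing bound to finite channels with positive transition probabilities. We need no such bound, because in our channel a guess can be confirmed without error by the parity of a waiting time. This signal is the case $N=2$ of the modulo scheme in \cite{toyu13}.

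We first define the two capacities and record the identity. We next prove the capacity formula for both of them at once. We then show that the choice of alphabet for the auxiliary variable does not affect the formula, and that the maximum exists. Finally, we treat ternary inputs.

\section{The Channel Model}

Time is divided into slots $i=1,2,\ldots$, and the energy arrivals $E_0,E_1,\ldots$ are i.i.d.\ Bernoulli with parameter $q\in(0,1]$. In slot $i$, the battery holds $S_i\in\{0,1\}$ units, the transmitter sends a binary symbol $X_i\le S_i$, and the receiver observes $X_i$. The battery obeys
\begin{equation}
S_1=E_0,\qquad S_{i+1}=\min\{S_i-X_i+E_i,\,1\}.
\end{equation}
We call a transmitted 1 a \emph{pulse}. Logarithms are in base 2.

The message $W$ is uniform on $\{1,\ldots,M\}$ and independent of the arrivals. In a \emph{block code} of length $n$, each $X_i$ is a function of $(W,E_0,\ldots,E_{i-1})$, the decoder sees $X^n$, and the rate is $(\log M)/n$. The capacity $C$ is the supremum of the limiting rates of sequences of codes with $M\to\infty$ and average error probability $P_e\to0$. The initial charge has no effect on $C$: a full battery can imitate an empty one, and $\lceil\sqrt n\rceil$ idle slots fill an empty one with probability tending to 1.

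\section{The Timing Channel}
\label{sec:timing}

Suppose that the latest pulse was sent in slot $s$, where $s=0$ at the start. Let $Z=\min\{z\ge0:E_{s+z}=1\}$ be the wait for energy. The next pulse is sent in slot $s+T$, where
\begin{equation}
T=Z+V
\end{equation}
and the transmitter may choose any integer $V\ge1$ after seeing $Z$. The first $s$ inputs depend only on $(W,E_0,\ldots,E_{s-1})$. Hence, given these inputs,
\begin{equation}
\label{eq:geom}
\Pr[Z=z]=q(1-q)^z,\qquad \Ex[Z]+1=1/q,
\end{equation}
and $Z$ is independent of the collection formed by $W$, the arrivals before $E_s$, and the sequence $E_{s+Z+1},E_{s+Z+2},\ldots$

We write $T_k=Z_k+V_k$ for the $k$th pulse, so that the $Z_k$ are i.i.d.\ and independent of $W$. A \emph{timing code} sends a fixed number $m$ of pulses, with $V_k$ a function of $(W,Z^k)$. In particular, $V_k$ may depend on $T^{k-1}$. The decoder sees $T^m$. As in \cite{av96,toyu13}, the rate is $(\log M)/\Ex[D]$, where the duration $D=\sum_k T_k$ has finite mean. The corresponding capacity is $C_T$.

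We will also use transmissions that stop according to a rule depending only on the observed $T_k$. Set $T_k=0$ after the stop. Call a history $h=(t_1,\ldots,t_k)$, $k\ge0$, \emph{open} if $P(h)=\Pr[T^k=h]$ is positive and another pulse follows $h$. The mean length of that pulse and the information it carries are
\begin{equation}
d_h=\Ex[T_{k+1}\,|\,T^k=h],\quad I_h=I(W;T_{k+1}\,|\,T^k=h).
\end{equation}
The following is the familiar chain rule on a tree; see \cite{rm94}.

\begin{lemma}
\label{lem:tree}
With sums taken over all open histories,
\begin{align}
\Ex[D]&=\sum_h P(h)\,d_h, \\
\lim_{k\to\infty}I(W;T^k)&=\sum_h P(h)\,I_h.
\end{align}
\end{lemma}

\begin{Proof}
The open histories of length $k$ contribute $\Ex[T_{k+1}]$ to the first sum and $I(W;T_{k+1}|T^k)$ to the second. All terms are nonnegative. Add them over $k$ and use the chain rule.
\end{Proof}

\section{The Capacity}
\label{sec:capacity}

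Let $Z$ be distributed as in (\ref{eq:geom}), and define
\begin{equation}
\label{eq:c}
c=\sup_{p(u),\,v(u,z)}\frac{I(U;T)}{\Ex[T]},\qquad T=Z+v(U,Z).
\end{equation}
Here $U$ is independent of $Z$ and has a finite or countable alphabet, $v$ takes positive integer values, and $\Ex[T]<\infty$. The next statement comprises Lemma~1 and Theorem~1 of \cite{toyu13}. Section~\ref{sec:aux} justifies writing the supremum as a maximum.

\begin{theorem}
\label{thm:main}
$C=C_T=c$.
\end{theorem}

\begin{Proof}
\emph{Converse.} Take a timing code and condition on an open history $h$ of length $k$. The variable $U=(W,Z^k)$ is discrete and independent of the next wait $Z$, and the next $V$ is a function of $(U,Z)$. Since $U$ includes $W$, the definition of $c$ gives
\begin{equation}
\label{eq:upper}
I_h\le c\,d_h.
\end{equation}
Lemma~\ref{lem:tree} and Fano's inequality now yield
\begin{equation}
\label{eq:fano}
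(1-P_e)\log M\le 1+c\,\Ex[D],
\end{equation}
so that $C_T\le c$.

For a block code, append one pulse at the earliest possible slot after $n$, and stop there. The resulting $T_k$ determine $X^n$, and $\Ex[D]\le n+1/q$. Given an open history that ends in slot $s$, take
\[
U=(W,\,E_0,\ldots,E_{s-1},\,E_{s+Z+1},\ldots,E_{s+Z+n}).
\]
Again $U$ is discrete and independent of $Z$, and $(U,Z)$ determines $V$. Thus (\ref{eq:upper}) and (\ref{eq:fano}) hold, and $C\le c$.

\smallskip
\emph{Achievability.} Fix $0<R<c$, and choose $p$ and $v$ with $I(U;T)>R\,\Ex[T]$, where $U$ takes values in $\{1,2,\ldots\}$. Add a spare symbol $0$ with $v(0,z)=1$. Consider any pmf $p'$ on $\{0,1,2,\ldots\}$ such that
\begin{equation}
\label{eq:close}
p(u)-\delta\le p'(u)\le p(u)\quad\text{for all }u\ge1,
\end{equation}
and let $(U',T')$ be the pair it induces. Passing from $p$ to $p'$ only moves mass to the spare symbol, which is the fastest possible, so $\Ex[T']\le\Ex[T]$. The mass moved is at most $\sum_u\min\{\delta,p(u)\}$, which vanishes as $\delta\to0$. Since mutual information is lower semicontinuous,\footnote{Apply Fatou's lemma: in nats, $I(U;T)$ is the sum over $(u,t)$ of the nonnegative terms $a\ln(a/b)-a+b$, with $a=p(u,t)$ and $b=p(u)p(t)$.} we can fix $\delta\in(0,1)$ so that (\ref{eq:close}) implies
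\begin{equation}
\label{eq:robust}
I(U';T')\ge R\,\Ex[T'].
\end{equation}

Both terminals know the history $h$, and hence the posterior distribution of $W$. They use the next pulse in one of two ways.

\begin{itemize}
\item \emph{Split}, if no message has posterior above $\delta$. View each $u\ge1$ as a bin of size $p(u)$. Take the messages in order, and label each with the first bin that still has room for its posterior mass, or with $0$ if there is none. Send $V=v(u,Z)$, where $u$ is the label of $W$.

\item \emph{Guess}, otherwise. Let $w$ be the first message with posterior above $\delta$. Choose $V\in\{1,2\}$ to make $T$ even if $W=w$, and odd if not. When $T$ is even, the transmission stops and the receiver outputs $w$.
\end{itemize}

At a split, the distribution of the label satisfies (\ref{eq:close}). Indeed, if some message fits nowhere, then every bin has less than $\delta$ of free space, and if every message fits, then every bin is full. The label is a function of $W$, so (\ref{eq:robust}) gives
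\begin{equation}
\label{eq:lower}
I_h\ge R\,d_h.
\end{equation}
At a guess, $d_h\le1+1/q$, and the transmission stops with conditional probability above $\delta$. As it can stop only once, the sum of $P(h)$ over all guesses is at most $1/\delta$. By Lemma~\ref{lem:tree},
\begin{align}
\Ex[D]&\le\frac1R\sum_{h\text{ split}}P(h)I_h+\Big(1+\frac1q\Big)\sum_{h\text{ guess}}P(h)\nonumber\\
&\le\frac{\log M}{R}+\frac{1+1/q}{\delta}.
\label{eq:main}
\end{align}
In particular, the transmission stops almost surely, and its output is then correct.

It remains to fix the length. Let $d=\Ex[D]$, and let $\nu\le d$ be the mean number of pulses. Send $\ell$ independent uniform messages in succession; their transmissions are i.i.d. To obtain a block code, cut off or pad with zeros to $\lceil\ell(d+1)\rceil$ slots. To obtain a timing code, cut off or pad with $V=1$ to $\lceil\ell(\nu+1)\rceil$ pulses. An error requires a cut, whose probability vanishes as $\ell\to\infty$ by the law of large numbers. By the same law and bounded convergence, the mean number of padding pulses is $\ell+o(\ell)$. Each has mean length $1/q$, so the timing code has mean duration at most $\ell(d+1/q)+o(\ell)$. Therefore
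\[
\min\{C,C_T\}\ge\frac{\log M}{d+1/q}.
\]
Since $\delta$ does not depend on $M$, letting $M\to\infty$ and using (\ref{eq:main}) gives $\min\{C,C_T\}\ge R$. Finally, let $R\uparrow c$.
\end{Proof}

The converse is essentially that of \cite{toyu13}, arranged so that it also covers block codes. The saving lies in (\ref{eq:lower}) and (\ref{eq:main}), which take the place of the coding theorems. They also show that every rate below $c$ is achievable with zero error if the length may vary. For finite state-dependent channels, the corresponding fact is proved in \cite{kwt19}, starting from a capacity-achieving code.

We note that two variations in the definition of $C_T$ make no difference. First, the encoder may use independent private randomness, such as the arrivals lost to overflow, because (\ref{eq:fano}) can be averaged over it. Second, the mean duration may be constrained for each message separately. By Markov's inequality, at least a fraction $\eta/(1+\eta)$ of the messages have mean duration at most $(1+\eta)\Ex[D]$, and it suffices to keep these for an arbitrarily small fixed $\eta>0$.

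\section{The Auxiliary Variable}
\label{sec:aux}

The formula in \cite{toyu13} is written as a maximum with no restriction on the alphabet of $U$, while its proof concerns the supremum. For completeness, we show that these readings agree. This section involves no coding and is not used above.

\begin{lemma}
\label{lem:max}
The value of (\ref{eq:c}) is the same over finite alphabets as over arbitrary measurable alphabets. Over the latter, it is attained.
\end{lemma}

\begin{Proof}
We may replace $U$ by the random function $F=v(U,\cdot)$ on the support of $Z$, since $T=Z+F(Z)$ and $I(U;T)=I(F;T)$. We use the maximum entropy bound $H(A)\le\log(e\,\Ex[A])$ for positive integer variables $A$.

Suppose that $G=(F,F_1,F_2,\ldots)$ is independent of $Z$, that $F_j\to F$ pointwise almost surely, and that the outputs $T^{(j)}=Z+F_j(Z)$ have means at most $b$. We claim that
\begin{equation}
\label{eq:cont}
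\Ex[T]\le\liminf_j\Ex[T^{(j)}],\quad I(F_j;T^{(j)})\to I(F;T).
\end{equation}
The first assertion is Fatou's lemma. For the second, the two informations equal $I(G;T^{(j)})$ and $I(G;T)$, so they differ by at most $H(\Delta_j)$, where $\Delta_j=T^{(j)}-T$. We have $\epsilon_j=\Pr[\Delta_j\ne0]\to0$ and $\Ex|\Delta_j|\le2b$. Describing whether $\Delta_j$ is zero, and then its sign and magnitude, gives
\[
H(\Delta_j)\le H_2(\epsilon_j)+\epsilon_j\log(4eb/\epsilon_j)\to0,
\]
where $H_2$ is the binary entropy function. This proves (\ref{eq:cont}).

Given any $F$ with $\Ex[T]<\infty$, let $F_j(z)=F(z)$ if $\max\{z,F(z)\}\le j$, and $F_j(z)=1$ otherwise. Then $F_j$ has finitely many values and $T^{(j)}\le T$. By (\ref{eq:cont}), finite alphabets give the full supremum.

Now take $F_j$ whose ratios tend to $c$. The parity signal carries one bit, so $c>0$. Since $I(F_j;T^{(j)})\le\log(e\,\Ex[T^{(j)}])$, the means are bounded by some $b$. Thus $\Ex[F_j(z)]\le b/\Pr[Z=z]$ for each $z$, and the laws of the $F_j$ are tight in the product topology. On a complete separable metric space, a tight sequence of laws has a subsequence that can be realized by almost surely convergent variables \cite[Thms.~5.1 and 6.7]{billingsley}. Take such a realization, independent of $Z$. By (\ref{eq:cont}), its limit $F$ satisfies $I(F;T)\ge c\,\Ex[T]$.
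\end{Proof}

\section{Extension to Ternary Inputs}

Suppose that each pulse has a sign $B\in\{-1,1\}$, chosen by the transmitter and seen by the receiver. The same argument recovers \cite[Thm.~2]{toyu13}.

\begin{theorem}
For both block codes and timing codes, the ternary channel has capacity
\begin{equation}
\label{eq:ter}
C_{ter}=\max_{p(u),\,v(u,z)}\frac{I(U;T)+1}{\Ex[T]}.
\end{equation}
\end{theorem}

\begin{Proof}
Let each output, and hence each history, include the signs. In the converse, $I_h\le I(U;T,B)\le I(U;T)+1$ under the law given $h$. For achievability, index the bins by the values of $(U,B)$, where $B$ is an independent uniform sign, and note that $I(U,B;T,B)=I(U;T)+1$. Give the spare symbol, the guesses and all added pulses the sign $+1$. The proofs of Theorem~\ref{thm:main} and Lemma~\ref{lem:max} then apply with the numerator of (\ref{eq:ter}).
\end{Proof}

\section{Conclusion}

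We derived the capacity of the binary energy harvesting channel with a unit battery from a single identity for information and time. No pulse conveys more than $c$ bits per slot on average. A greedy split conveys nearly that much until some message becomes likely, and the guesses made at those moments take a bounded expected time in total. The argument covers the original channel, its timing representation and the ternary channel, without appeal to a coding theorem.

\end{document}
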